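\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\title{Slepian local times, and a short embedding of\\ Brownian bridge in Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pitman and Tang proved that for standard Brownian motion $(B_t; t \ge 0)$ there is a random time $T \ge 0$ at which $(B_{T+u}-B_T; 0 \le u \le 1)$ is a standard Brownian bridge. We give a short constructive proof. Cut the path into independent blocks, and wait until the local time at zero of $B_{t+1}-B_t$ within a single block exceeds a suitable independent level. The occupation formula for Brownian motion and a geometric series then identify the law of the shifted path.
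\end{abstract}

\section{Introduction and main result}

Let $(B_t; t \ge 0)$ be standard Brownian motion, and let $b^0=(b^0_u; 0 \le u \le 1)$ be standard Brownian bridge. The study of patterns in Brownian paths by Pitman and Tang \cite{PTpattern} led to the following problem.

\begin{question}\label{q}
Is the law of $b^0$ that of $(B_{T+u}-B_T; 0 \le u \le 1)$ for some random time $T \ge 0$?
\end{question}

Write $\mathcal{C}_0[0,1]$ for the space of continuous paths on $[0,1]$ which start at $0$. The {\em moving-window process} $X$, with values in $\mathcal{C}_0[0,1]$, and the {\em Slepian process} $S$ are given by
\[
X_t:=(B_{t+u}-B_t; 0 \le u \le 1), \qquad S_t:=B_{t+1}-B_t \qquad \mbox{for } t \ge 0.
\]
The law of $b^0$ is singular with respect to Wiener measure, so rejection sampling from $X_0,X_1,\ldots$ cannot produce it. The time $T$ has to be picked from the zero set of $S$, and the difficulty is to do so without biasing the window. Pitman and Tang \cite[Theorem 1.3]{PT} showed that this is possible. Our purpose is a simpler proof of their theorem, in the following form.

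\begin{theorem}\label{main}
There is an almost surely finite random time $T \ge 0$ such that $(B_{T+u}-B_T; 0 \le u \le 1)$ is a standard Brownian bridge. Moreover, $T$ is a function of $B$ alone, and $T+1$ is a stopping time of the usual augmented filtration of $B$.
\end{theorem}

Two proofs of the embedding appear in \cite{PT}. Both pass to two-sided Brownian motion and identify $b^0$ as a marginal of the Palm measure of the local time of $S$. The first then applies Thorisson's shift-coupling theorem \cite{Th}, followed by a mixing and filling argument to make the time nonnegative. The second, due to Thorisson \cite[Subsection 5.4]{PT}, is the simplest earlier proof known to us. It gives an explicit time, but rests on two general theorems. One is the balancing theorem for stationary diffuse random measures of Last, M\"orters and Thorisson \cite[Theorem 5.1]{LMT}. The other is the correspondence between balancing allocations and Palm measures of Last and Thorisson \cite{LT}. In return, that method describes the whole two-sided path seen from $T$, which Question \ref{q} does not ask for and which we do not attempt. See Last, Tang and Thorisson \cite{LTT} for its extension to Brownian excursions.

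The proof below replaces these theorems by the sum of a geometric series. It uses no Palm theory, allocation rule, shift-coupling or ergodic theorem. Nor does it use the path decomposition of $S$ obtained in \cite{PT}. Apart from elementary facts about Gaussian processes, its only input is the existence of ordinary Brownian local times.

We close the introduction with the sources of the ideas. Our selection rule is adapted from regenerative simulation, where one draws an age from the stationary age distribution and then waits for the first cycle that outlives it. See Asmussen, Glynn and Thorisson \cite{AGT}, and the mixture representation of Hobert and Robert \cite{HR}. The observation made here is that this rule applies to fixed blocks of the Brownian path, once the length of a block is measured by the local time of $S$. Proposition \ref{mean} is, up to normalization, an identity obtained in \cite[Subsection 5.1]{PT} by weak approximation. We prove it by an exact calculation modelled on \cite[Lemma 2.3]{LMT}, a result credited there to Geman and Horowitz. The use of the path on $[0,1]$ in place of external randomization is suggested in \cite[Section 1]{PTpattern}.

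\medskip
\noindent\textbf{Organization of the paper:}
\begin{itemize}
\item In Section \ref{local}, we compute the mean of a function of the window integrated against the local time of $S$.
\item In Section \ref{embed}, we construct $T$ and prove Theorem \ref{main}.
\end{itemize}

\section{The Slepian process and its local times}\label{local}

This section involves only the path $(B_t; 0 \le t \le 2)$. For a continuous function $w:[0,1] \to \R$, set
\begin{equation}\label{ell}
\ell^x_t(w):=\limsup_{k \to \infty} \frac{k}{2} \int_0^t 1(|w_s-x| \le 1/k)\,ds \qquad \mbox{for } x \in \R,\ 0 \le t \le 1.
\end{equation}
This is Borel in $(x,t,w)$, nondecreasing in $t$, and zero at $t=0$. For every constant $c$, we have $\ell^x_t(w+c)=\ell^{x-c}_t(w)$. We recall the classical theorem on Brownian local times.

\begin{theorem}[{\cite[Chapter VI, \S 1]{RY}}]\label{trotter}
For almost every path $w$ of a nonzero constant multiple of Brownian motion on $[0,1]$, the map $(x,t) \mapsto \ell^x_t(w)$ is finite and continuous, and
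\begin{equation}\label{occ}
\int_{\R} dx \int_0^1 g(t,x)\,d\ell^x_t(w)=\int_0^1 g(t,w_t)\,dt \qquad \mbox{for all Borel } g \ge 0.
\end{equation}
\end{theorem}

Formula \eqref{occ} is often stated only for indicators of rectangles $[0,t] \times C$. The general case follows path by path, since these rectangles determine a finite measure on $[0,1] \times \R$. In particular, $g$ may be random.

For $0 \le t \le 1$, the process $S_t-S_0=(B_{1+t}-B_1)-B_t$ is a difference of two independent Brownian motions, so it is $\sqrt{2}$ times a Brownian motion. The conclusions of Theorem \ref{trotter} are preserved when a constant is added to $w$. Hence they hold almost surely for $S$ and for all its vertical translates at once. Define
\[
L_t:=\ell^0_t(S) \qquad \mbox{for } 0 \le t \le 1.
\]
Then $L$ is almost surely continuous and nondecreasing, with $L_0=0$. By \eqref{ell}, $L_t$ is a function of $(B_s; s \le t+1)$.

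\begin{proposition}\label{mean}
For every Borel function $f:\mathcal{C}_0[0,1] \to [0,\infty)$,
\begin{equation}\label{key}
\E \int_0^1 f(X_t)\,dL_t=\frac{1}{\sqrt{2\pi}}\,\E f(b^0).
\end{equation}
\end{proposition}

\begin{proof}
We integrate out the slope $\xi:=B_2/2$. It has the even density $\varphi(x):=e^{-x^2}/\sqrt{\pi}$, and it is independent of the bridge $\beta:=(B_s-s\xi; 0 \le s \le 2)$. Let $\iota$ be the path $\iota(u)=u$, and for $0 \le t \le 1$ put
\[
D_t:=S_t-\xi, \qquad Y_t:=X_t-S_t\,\iota.
\]
Both are functions of $\beta$, because $D_t=\beta_{t+1}-\beta_t$ and $Y_t(u)=\beta_{t+u}-\beta_t-uD_t$. Also,
\[
X_t=Y_t+(D_t+\xi)\iota, \qquad L_t=\ell^{-\xi}_t(D).
\]
Hold $\beta$ fixed, integrate over the value $x$ of $-\xi$, and apply \eqref{occ} to the path $D$. This gives
\begin{align}
\E \int_0^1 f(X_t)\,dL_t
&=\E \int_{\R} dx \int_0^1 \varphi(x)\, f\big(Y_t+(D_t-x)\iota\big)\,d\ell^x_t(D) \notag\\
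&=\int_0^1 \E[\varphi(D_t) f(Y_t)]\,dt. \label{fixed}
\end{align}
For fixed $t$, the path $Y_t$ is a standard Brownian bridge, independent of the three independent increments $B_t$, $S_t$ and $B_2-B_{t+1}$. It is therefore independent of
\[
D_t=\tfrac12\big(B_t-S_t+(B_2-B_{t+1})\big).
\]
This variable is centered Gaussian with variance $\frac14(t+1+1-t)=\frac12$, so it too has density $\varphi$. Thus the integrand in \eqref{fixed} equals $\E f(b^0)\int_{\R}\varphi(x)^2dx=\E f(b^0)/\sqrt{2\pi}$.
\end{proof}

\section{Embedding Brownian bridge by a random level}\label{embed}

We first construct the time $T$, and then compute the law of $X_T$. For $v \ge 0$, let
\[
p(v):=\PP(L_1>v), \qquad \tau_v:=\inf\{t \in [0,1]; L_t>v\},
\]
where $\tau_v$ is used only on the event $\{L_1>v\}$. Taking $f=1$ in \eqref{key} gives $\int_0^\infty p(v)\,dv=\E L_1=1/\sqrt{2\pi}$. So by a quantile transform we can choose a function $V$ of $B_1$ with
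\begin{equation}\label{level}
\PP(V \in dv)=\sqrt{2\pi}\,p(v)\,dv \qquad \mbox{for } v \ge 0.
\end{equation}
Note that $p(V)>0$ almost surely.

Cut the path after time $1$ into the blocks
\[
B^n:=(B_{2n+1+s}-B_{2n+1}; 0 \le s \le 2) \qquad \mbox{for } n=0,1,2,\ldots.
\]
They are independent copies of $(B_s; 0 \le s \le 2)$, and are independent of $V$. Let $X^n$, $L^n$ and $\tau^n$ be obtained from $B^n$ as $X$, $L$ and $\tau$ are obtained from $B$. In particular, $X^n_t=X_{2n+1+t}$ for $0 \le t \le 1$. Define
\begin{equation}\label{T}
N:=\min\{n \ge 0; L^n_1>V\}, \qquad T:=2N+1+\tau^N_V.
\end{equation}
The same level $V$ is used in every block.

\begin{proof}[Proof of Theorem \ref{main}]
Given $V=v$ with $p(v)>0$, the events $\{L^n_1>v\}$ are independent and each has probability $p(v)$. Hence $N$ and $T$ are almost surely finite, and for Borel $f \ge 0$,
\[
\E[f(X_T) \mid V=v]=\sum_{n \ge 0}(1-p(v))^n\,\E[f(X_{\tau_v}); L_1>v]=\frac{\E[f(X_{\tau_v}); L_1>v]}{p(v)}.
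\]
When we integrate against \eqref{level}, the factor $p(v)$ cancels. The numerator vanishes when $p(v)=0$, so Fubini's theorem yields
\[
\E f(X_T)=\sqrt{2\pi}\;\E \int_0^{L_1} f(X_{\tau_v})\,dv.
\]
For $0 \le v<L_1$ and $0 \le t \le 1$, continuity of $L$ shows that $\tau_v<t$ if and only if $v<L_t$. So $v \mapsto \tau_v$ carries Lebesgue measure on $[0,L_1)$ to the measure $dL_t$. By Proposition \ref{mean},
\[
\E f(X_T)=\sqrt{2\pi}\;\E \int_0^1 f(X_t)\,dL_t=\E f(b^0).
\]
Thus $X_T$ is a standard Brownian bridge.

By construction $T$ is a function of $B$, and up to a null set,
\[
\{T<t\}=\bigcup_{n:\,2n+1<t}\big\{L^n_{(t-2n-1) \wedge 1}>V\big\}.
\]
Each event on the right is determined by $(B_s; s \le t+1)$. Hence $T+1$ is a stopping time.
\end{proof}

In \cite[Subsection 5.4]{PT}, laws absolutely continuous with respect to that of $b^0$ are embedded by a further application of Rost's filling scheme. The construction \eqref{T} reaches them directly.

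\begin{corollary}
Theorem \ref{main} remains true when the law of $b^0$ is replaced by any probability measure $\mu$ which is absolutely continuous with respect to it.
\end{corollary}

\begin{proof}
Let $h$ be a finite nonnegative Borel version of the density, and put $A_t:=\int_0^t h(X_s)\,dL_s$ for $0 \le t \le 1$. Proposition \ref{mean}, applied to $fh$, gives
\[
\E\int_0^1 f(X_t)\,dA_t=\frac{1}{\sqrt{2\pi}}\int f\,d\mu.
\]
In particular $A_1<\infty$ almost surely, so $A$ is continuous and nondecreasing with $A_0=0$. Moreover, $A_t$ is determined by $(B_s; s \le t+1)$. The construction and proof above therefore apply with $A$ in place of $L$.
\end{proof}

\end{document}
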